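\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\K}{\mathbb{K}}
\begin{document}

\begin{center}
{\bf\Large Twistor-like type II superstrings with D = 3, 4, 6 target superspace and N = (1,1), (2,2), (4,4) world-sheet supersymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a twistor-like action with manifest local $N=(4,4)$ world-sheet supersymmetry for the Green-Schwarz superstring in $D=6$, $n=(2,0)$ superspace, and its $N=(2,2)$ counterpart in $D=4$, $n=2$ superspace. The target may be any supergravity background obeying the standard constraints. The action is a sum of Lagrange multiplier terms, contains finitely many unconstrained superfields, and is polynomial in a flat background. We prove, to all orders in the fields, that near a non-degenerate world sheet a local change of variables reduces it to the Green-Schwarz action with an auxiliary field on $S^4$ (on $S^2$ for $D=4$). The tension is an integration constant. In particular, the embedding condition implies no field equations and no multiplier propagates. The whole of kappa symmetry becomes part of the world-sheet superdiffeomorphism group. The proof rests on the associativity of the quaternions. It also covers the known case $D=3$, $N=(1,1)$, which we use to introduce the construction.
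\end{abstract}

\section{Introduction}

The kappa symmetry of the Green-Schwarz (GS) superstring \cite{GS} is reducible and closes only on shell. The twistor-like approach, which began with the work of Sorokin, Tkach, Volkov and Zheltukhin on the superparticle \cite{STVZ}, explains it as a remnant of the local supersymmetry of a world-sheet superspace. This programme has succeeded for strings with $n=1$ target supersymmetry. Delduc, Ivanov and Sokatchev \cite{DIS} obtained the $D=6$ superstring with $N=(4,0)$ world-sheet supersymmetry. The case $D=10$, $N=(8,0)$ was then treated by Delduc, Galperin, Howe and Sokatchev \cite{DGHS} (see also Tonin \cite{Tonin}).

The last question raised in \cite{DIS} was whether the $n=2$ superstrings have similar formulations with $(N,N)$ supersymmetry. Chikalov and Pashnev \cite{CP} made one world-sheet supersymmetry manifest. Embeddings with $N=(1,1)$ in $D=10$ were studied by Uvarov \cite{Uvarov}, and gauge-fixed $N=2$ formulations designed for quantization by Berkovits \cite{Berk}. Galperin and Sokatchev \cite{GSo} gave a complete answer for $D=3$, $N=(1,1)$, but reported that beyond $D=3$ the embedding condition begins to produce equations of motion. When this happens, the multiplier of that condition propagates and the action describes the wrong theory. For $D=10$ it does happen \cite{BPSTV}. Reviews can be found in \cite{rev}.

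Work on other branes indicates that the obstruction is not universal. Howe and Sezgin \cite{HS} analysed the linearized embedding condition and found off-shell chiral multiplets for the $D=5$ membrane and the $D=6$ three-brane. Howe, Raetzel and Sezgin \cite{HRS} derived a closed Lagrangian form from the Wess-Zumino form. They argued that actions of the type \cite{DGHS} work when the multiplet is off shell, their example being the $D=4$ membrane. Off-shell non-linear embeddings with linear multiplets were constructed in flat space in \cite{L}. Dimensional reduction of these results suggests off-shell multiplets for the $D=4$, $n=2$ string and, with only five-dimensional covariance, for the $D=6$, $n=(2,0)$ string. To our knowledge, no covariant action with the full world-sheet supersymmetry has been established for either.

In this paper we construct such actions, with $N=(2,2)$ and $N=(4,4)$ respectively, in curved target superspace. They impose two constraints by Lagrange multipliers. One is the embedding condition. The other requires a world-sheet two-form field strength to have no spinor components, a constraint familiar from D-branes (see \cite{HRS}). No world-sheet supergravity constraints are assumed, and the Nambu-Goto term is not put in by hand. As in \cite{T,DGHS}, the tension appears as an integration constant. The main step is to prove that the non-linear embedding condition is off shell in any admissible background, and that the multipliers carry no local degrees of freedom. For this we combine a recursion in the odd coordinates, as used in super-Yang-Mills theory \cite{HHLS}, with the homological test for formal integrability \cite{Spencer}.

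Section 2 sets up the action in the known case $D=3$. Section 3 describes the case $D=4$. Section 4 contains the case $D=6$, the precise statement of the result, and a proof valid in all three dimensions.

\section{D=3 superstring with N=(1,1) world-sheet supersymmetry}

\subsection{Superspace action}

Let $\K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, of real dimension $N=1,2,4$, and let $D=N+2$. The present section concerns $\K=\mathbb R$, but its formulas are written so as to hold for all three algebras. Following \cite{KT}, we represent a vector by a Hermitian matrix,
$$
V=\begin{pmatrix}V^+&V^\perp\\ \bar V^\perp&V^-\end{pmatrix},\qquad V\cdot V=V^+V^--|V^\perp|^2 .
$$
The two minimal spinors of $n=2$ superspace are the columns of a $2\times2$ matrix $\Psi$ over $\K$. The Lorentz group $SL(2,\K)$ acts by $V\to LVL^\dagger$, $\Psi\to L\Psi$. The R-symmetry group $U(2,\K)$ acts by $\Psi\to\Psi u$.\footnote{Forms are graded by total parity, so the differential of an even coordinate anticommutes and that of an odd coordinate commutes. Conjugation acts on $\K$ only and does not reverse products of Grassmann numbers. Hence no factors of $i$ appear.}

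The target superspace has coordinates $Z$, a vector vielbein $E$, a spinor vielbein $\Psi$ and a two-form $B$. All that we assume about it is
\be\label{back}
dE=\Psi\Psi^\dagger+O(E),\qquad H\equiv dB=E\cdot(\Psi\phi\Psi^\dagger)+O(E^2).
\ee
Here $O(E^k)$ denotes terms with at least $k$ factors of $E$, and $\phi(Z)$ is a traceless Hermitian matrix. These are the usual constraints of dimension zero and below. For traceless Hermitian matrices we put $\langle\phi,\phi'\rangle=\frac12{\rm Re\,tr}\,\phi\phi'$ and $|\phi|^2=\langle\phi,\phi\rangle$.

In flat superspace
$$
\Psi=d\Theta,\qquad E=dX+\tfrac12(\Theta\,d\Theta^\dagger+d\Theta\,\Theta^\dagger),\qquad H=E\cdot(\Psi\phi\Psi^\dagger)
$$
with constant $\phi$. This $H$ is closed, because the map $V\to\Psi V\Psi^\dagger$ rescales the metric and so preserves the orthogonality of the vectors $1$ and $\phi$. The choice $\phi=\sigma_3$ gives the familiar type II Wess-Zumino form.

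The world sheet has coordinates $\xi^m$ ($m=0,1$) and $\eta^\mu$ ($\mu=1,\dots,2N$). We write $c^\mu=d\eta^\mu$. The only world-sheet supergravity field is an unconstrained Beltrami superfield $h^m=c^\mu h_\mu^m$, which defines
$$
\nabla_\mu=\partial_\mu+h^m_\mu\partial_m,\qquad \nabla=c^\mu\nabla_\mu,\qquad e^m=d\xi^m-h^m .
$$
Then
\be\label{tau}
d=\nabla+e^m\partial_m,\qquad de^m=\tau^m-e^n\partial_nh^m,\qquad \tau^m\equiv-\nabla h^m .
\ee
The torsion $\tau^m$ is a pair of quadratic forms in $c$.

We take $Z$ to be unconstrained world-sheet superfields and introduce a one-form $Q$ on the world-sheet superspace. The pull-backs are expanded in $e^m$ and $c^\mu$:
$$
E=C+e^m\Pi_m,\qquad \Psi=\lambda+O(e),
$$
$$
F\equiv dQ+B=F^{(2)}+e^mF^{(1)}_m+e^0e^1F^{(0)} ,
$$
with $C=c^\mu C_\mu$, $\lambda=c^\mu\lambda_\mu$, $F^{(2)}=c^\mu c^\nu F_{\mu\nu}$ and $F^{(1)}_m=c^\mu F_{\mu m}$. The commuting spinors $\lambda_\mu$ are the twistor variables. The action is
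\be\label{action}
S=\int d^2\xi\,d^{2N}\eta\,\left[P^\mu\cdot C_\mu+P^{\mu\nu}F_{\mu\nu}+P^{\mu m}F_{\mu m}\right].
\ee
Its first term imposes the embedding condition $C=0$.

Two consequences of \p{back} will be used repeatedly. The part of $dE$ without $e^m$ gives
\be\label{bianchi}
G\equiv\lambda\lambda^\dagger-\tau^m\Pi_m=\nabla C+O(C).
\ee
Next, let $x$ and $\vartheta$ be the contractions of a variation $\delta Z$ with $E$ and $\Psi$. Cartan's formula for $\delta E$ gives
\be\label{var}
\delta C=\nabla x+\vartheta\lambda^\dagger+\lambda\vartheta^\dagger+\delta h^m\Pi_m+O(x)+O(C\,\delta Z).
\ee
The last two terms contain no derivatives of the variations and are absent in flat superspace.

\subsection{Twistor variables and the auxiliary field}

By \p{bianchi}, the embedding condition implies the twistor constraint $G=0$. We call a solution of $C=0$ {\it regular} if the numerical parts of $\Pi_m$ and $\tau^m$ at $\eta=0$ have the following two properties.

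(i) The world sheet is time-like: $g\equiv\det(\Pi_m\cdot\Pi_n)<0$.

(ii) The torsion is that of $(N,N)$ supersymmetry: in a suitable basis $c=(c_+,c_-)$, with $N$ components in each of $c_\pm$, the forms $\tau^m$ span the same space as $|c_+|^2$ and $|c_-|^2$.

By (i) there is an {\it adapted} Lorentz frame, in which both $\Pi_m$ are diagonal and
\be\label{J}
\Pi_0^+\Pi_1^--\Pi_1^+\Pi_0^-=2\sqrt{-g}>0 .
\ee
Let $\Gamma$ be the matrix which equals $\sigma_3$ in this frame and transforms as $\Gamma\to L\Gamma L^{-1}$. It is the usual world-sheet chirality matrix. We shall see in subsection 4.2 that the regular solutions of the twistor constraint are, in the adapted frame,
\be\label{twist}
\lambda=\begin{pmatrix}a&0\\0&b\end{pmatrix}u,\qquad \tau^m\Pi_m^+=|a|^2,\qquad \tau^m\Pi^-_m=|b|^2 .
\ee
Here $u\in U(2,\K)$, and $a,b$ are $\K$-valued linear forms in $c$ whose $2N$ real components are independent. In covariant terms, $\lambda$ maps the $c^\mu$ isomorphically onto the space of solutions of
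\be\label{A}
\Gamma\lambda=\lambda A,\qquad A=u^\dagger\sigma_3u .
\ee
The matrix $A$ is traceless and Hermitian with $A^2=1$, so it is a point of the sphere $S^N$.

For $D=3$, $u$ is a rotation through some angle. In the component action the Nambu-Goto term will be multiplied by $\langle\phi,A\rangle$, which for $\phi=\sigma_3$ is the cosine of twice this angle. This is the auxiliary field found in \cite{GSo}.

\section{D=4 superstring with N=(2,2) world-sheet supersymmetry}

For $\K=\mathbb C$ the target is $D=4$, $n=2$ superspace, $\phi$ is the triplet of a tensor multiplet, and $A\in S^2$. The action is again \p{action}.

To see why the embedding condition can still be off shell, linearize it around a flat string with $\lambda={\rm diag}(a,b)$. The diagonal entries of \p{var} only determine $\delta h^m$. The off-diagonal entry reads
\be\label{lin}
\nabla x^\perp+\vartheta_{12}\,\bar b+a\,\bar\vartheta_{21}=0 .
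\ee
Write $\nabla=aD_++\bar a\bar D_++\bar bD_-+b\bar D_-$. Then \p{lin} expresses $\vartheta_{12}$ and $\vartheta_{21}$ through $x^\perp$ and requires
$$
\bar D_+x^\perp=\bar D_-x^\perp=0 .
$$
Thus $x^\perp$ is a chiral superfield, as expected from \cite{HS}. Its auxiliary component $D_+D_-x^\perp$ is the fluctuation of $A$.

A linear analysis does not exclude further conditions at higher order in the fields or in a curved background. Nor does it control the multipliers. Both points are settled in the next section.

\section{D=6 superstring with N=(4,4) world-sheet supersymmetry}

\subsection{Superspace action and symmetries}

For $\K=\mathbb H$ the two spinors have the same chirality, so the target has $n=(2,0)$ supersymmetry with R-symmetry $USp(4)$. The five components of $\phi$ are the scalars of a tensor multiplet; the corresponding GS action in flat superspace is discussed in \cite{AFH}. Now $A\in S^4$, and \p{lin} describes the $N=(4,4)$ twisted multiplet \cite{GHR}. From here on $\K$ is any of the three algebras.

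The action \p{action} has the following symmetries.

1) {\it Arbitrary world-sheet superdiffeomorphisms.} Such a transformation maps the span of the vector fields $\nabla_\mu$ to another span of $2N$ odd vector fields. The latter has a unique basis of the form $\partial_\mu+h'^m_\mu\partial_m$, which defines the new $h$. The constraints in \p{action} are the contractions of $E$ and $F$ with $\nabla_\mu$. They therefore transform linearly and invertibly among themselves, and the multipliers are assigned the dual transformation law.

2) {\it Gauge transformations.} These are $\delta Q=d\Lambda$, and $\delta B=d\Lambda_1$ with $\delta Q=-\Lambda_1$.

3) {\it Target-space covariance.} In flat superspace $E$ is supersymmetric and $B$ changes by an exact form, which is compensated by $Q$. So the action is super-Poincar\'e invariant.

If the background has several two-forms $B^I$ obeying \p{back} with matrices $\phi^I$, we may include a one-form $Q^I$ and the corresponding multipliers for each. In flat superspace one can let $\phi^I$ run over an orthonormal basis of the traceless Hermitian matrices. The full R-symmetry is then manifest as well.

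We can now state our result. A {\it local} expression is a smooth function of the component fields and finitely many of their $\xi$ derivatives. The fields take values in an arbitrary Grassmann algebra.

\medskip
{\it Let the background obey \p{back}. Near any regular solution of $C=0$, and locally on the world sheet, there is a local change of the component fields, with local inverse, after which
\be\label{normal}
S=\int d^2\xi\,\left(p_iy^i+t\,{\cal L}\right),
\ee
\be\label{L}
{\cal L}\,d\xi^0d\xi^1=dq+B-\langle\phi,A\rangle\sqrt{-g}\;d\xi^0d\xi^1 .
\ee
Here $q$, $B$, $\phi$, $A$ and $g$ are the restrictions of $Q$, $B$, $\phi$, $A$ and $g$ to $\eta=d\eta=0$. The new variables are unconstrained. They consist of $Z|_{\eta=0}$, $A\in S^N$, $q$, $t$, finitely many auxiliary pairs $(p_i,y^i)$, and further fields which do not occur in $S$.}
\medskip

The proof occupies subsections 4.2--4.4. It uses two elementary tools.

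The first is the absorption of constraints. Suppose that some components $y^i$ of the constraints belong to a set of independent variables, and let $p_i$ be their multipliers. By Taylor's formula, a local expression which vanishes for $y=0$ is a linear combination of the $y^i$ and their derivatives. Any term of the action proportional to it, and not containing the $p_i$, is removed by integrating by parts and shifting the $p_i$.

The second is the pair of operators
\be\label{hom}
s=c^\mu\frac{\partial}{\partial\eta^\mu},\qquad \iota=\eta^\mu\frac{\partial}{\partial c^\mu},\qquad s\iota+\iota s=\hbox{total degree in }(\eta,c).
\ee
It shows that an $s$-closed polynomial of positive total degree is $s$-exact. The part of a superfield of order $k$ in $\eta$ will carry the subscript $[k]$. Note that $\nabla-s=h^m\partial_m$ does not lower this order.

\subsection{The twistor constraint}

We first derive \p{twist} for the numerical parts of the fields. By (ii), the constraint $G=0$ reads
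$$
\lambda\lambda^\dagger=|c_+|^2k_++|c_-|^2k_- ,
$$
where $k_\pm$ form a basis of the plane spanned by $\Pi_m$. Equivalently, $\lambda_\mu\lambda_\mu^\dagger=k_\pm$ (no sum) and $\lambda_\mu\lambda_\nu^\dagger+\lambda_\nu\lambda_\mu^\dagger=0$ for $\mu\neq\nu$.

Suppose that $k_+$ is not null, and let $\mu=1$ be one of the directions $c_+$. Then $\lambda_1$ is invertible, and after multiplying by $\lambda_1^{-1}$ on the left we have $\lambda_1=k_+=1$. The other $2N-1$ matrices $\lambda_\mu$ are anti-Hermitian, anticommute with each other, and square to $-1$ or $-k_-$. Hence they all commute with $k_-$. Since $k_-$ is not proportional to $k_+$, it has two distinct eigenvalues, and in its eigenbasis all the $\lambda_\mu$ are diagonal. At a position where $k_-$ is non-zero, their entries are $2N-1$ non-zero, mutually orthogonal, imaginary elements of $\K$. This is impossible, because the imaginary elements span only $N-1$ dimensions.

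So $k_+$ is null, and likewise $k_-$. In the adapted frame, after relabelling if necessary, the first row $r_1$ of $\lambda$ depends only on $c_+$ and the second row $r_2$ only on $c_-$. Both maps are injective, and $r_1r_2^\dagger=0$ for all $c_\pm$. The two rows thus fill orthogonal $\K$-lines, which is \p{twist}. Conversely, any point $A\in S^N$ and any isomorphism onto the solutions of \p{A} give a regular solution. For fixed $\Pi_m$ these solutions form a manifold $\cal V$ of dimension $4N^2+N$.

The algebraic fact on which everything depends concerns two maps of $\K$-valued polynomials in the components of $a$ and $b$:
$$
\alpha(w)=(aw,\,-b\bar w),\qquad \beta(\psi,\chi)=\psi\bar b+a\bar\chi .
$$
We claim that
\be\label{exact}
\ker\alpha=0,\qquad \ker\beta={\rm im}\,\alpha .
\ee
The first statement is clear, and $\beta\alpha(w)=(aw)\bar b-a(w\bar b)=0$ by associativity. Now let $\beta(\psi,\chi)=0$. Multiplying by $\bar a$ on the left and by $b$ on the right gives
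$$
|b|^2\,\bar a\psi=-|a|^2\,\bar\chi b .
$$
The polynomials $|a|^2$ and $|b|^2$ depend on different variables and so are coprime. Hence $\bar a\psi=|a|^2w$ for a polynomial $w$, that is, $\psi=aw$. Then $a(w\bar b+\bar\chi)=0$, so $\chi=-b\bar w$. This proves \p{exact}. As the maps are real-linear, \p{exact} remains true with Grassmann-valued coefficients.

Let us apply this to $G$, regarded at fixed $\Pi_m$ as a function of the finitely many variables $\lambda_\mu$ and $\tau^m_{\mu\nu}$. We linearize at a point of $\cal V$, rotated to $u=1$. The diagonal entries of $\delta G=0$ determine $\delta\tau^m$ and leave free the $4N^2$ parameters in the diagonal of $\delta\lambda$. The off-diagonal entry is $\beta(\delta\lambda_{12},\delta\lambda_{21})=0$, which by \p{exact} leaves $N$ more parameters. The kernel of the linearization therefore has the same dimension as $\cal V$.

Choose a maximal set $G'_j$ of components of $G$ with independent differentials at this point. Near it, the equations $G'=0$ define a manifold which contains $\cal V$ and has the same dimension, and so coincides with $\cal V$. Thus the $G'_j$ and the $4N^2+N$ parameters of $\cal V$ can be used as coordinates in place of $(\lambda,\tau)$, smoothly in $\Pi_m$. Moreover,
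\be\label{GR}
G=G'_jR^j
\ee
with smooth $R^j$. On $\cal V$ we have $R^j=\partial G/\partial G'_j$, which lies in the image of the linearized map.

This has two consequences. First, \p{twist} holds for the full superfields of a regular solution, so that $A$ is a superfield. Second, suppose only that $G=O(\eta^l)$ with $l\geq1$, the values at $\eta=0$ being regular. By \p{GR}, $G_{[l]}$ lies in the image of the map linearized at $\eta=0$. In the frame where $\lambda_{[0]}={\rm diag}(a,b)$, this says
\be\label{lead}
G^\perp_{[l]}=\beta(\rho)
\ee
for some pair $\rho$ which is linear in $c$ and of order $l$ in $\eta$.

\subsection{Off-shell solution of the embedding condition}

For $k\geq1$ let $X_{[k]}$ and $\Theta_{[k]}$ be the contractions of $Z_{[k]}$ with $E$ and $\Psi$ at the point $Z_{[0]}$. We arrange the components of $Z$ and $h$, other than $Z_{[0]}$, in levels:
$$
U_0=(X_{[1]},h_{[0]}),\qquad U_k=(X_{[k+1]},\Theta_{[k]},h_{[k]}),\quad 1\leq k\leq2N .
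$$
A variation of $U_l$ has $x=O(\eta^{l+1})$ and $\vartheta,\delta h=O(\eta^l)$. By \p{var}, $C_{[k]}$ therefore depends only on $Z_{[0]},U_0,\dots,U_k$. We shall select at each level some components $y$ of $C_{[k]}$ as new variables, in such a way that $C_{[0]}=\dots=C_{[k]}=0$ is equivalent to the vanishing of the $y$'s selected so far.

{\it Level 0.} We have $C_{[0]}=sX_{[1]}+h^m_{[0]}\Pi_{m[0]}$, and we take it as a variable in place of $X_{[1]}$.

{\it Level 1.} By \p{hom}, the components of $C_{[1]}$ are those of $\iota C_{[1]}$ and $sC_{[1]}$. The former equals $2X_{[2]}$ plus terms without $X_{[2]}$, and replaces $X_{[2]}$. By \p{bianchi}, the latter equals $G_{[0]}$ up to terms which vanish with $C_{[0]}$. Now
$$
\lambda_{[0]}=s\Theta_{[1]}+\dots,\qquad \tau^m_{[0]}=-sh^m_{[1]}+\dots,
$$
where the dots depend only on $Z_{[0]}$ and $U_0$, while $\Pi_{m[0]}$ depends only on $Z_{[0]}$. So $\lambda_{[0]}$ and $\tau_{[0]}$ are independent variables, and subsection 4.2 applies to them. We select the components of $sC_{[1]}$ corresponding to $G'_j$. The variables which remain free at this level are $A_{[0]}$, the $4N^2$ parameters of the isomorphism $\lambda_{[0]}$, and $\iota h_{[1]}$.

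{\it Level $k\geq2$.} Under a variation of $U_k$, eq. \p{var} gives
$$
\delta C_{[k]}=\sigma(x_{[k+1]},\delta\Theta_{[k]},\delta h_{[k]})+O(C_{[0]}),
$$
\be\label{symbol}
\sigma(x,\vartheta,\delta h)=sx+\vartheta\lambda_{[0]}^\dagger+\lambda_{[0]}\vartheta^\dagger+\delta h^m\Pi_{m[0]} .
\ee
Here $x_{[k+1]}$ differs from $\delta X_{[k+1]}$ by a term bilinear in $Z_{[1]}$ and $\delta\Theta_{[k]}$. All the coefficients depend only on $Z_{[0]}$, $U_0$ and $U_1$. Hence $C_{[k]}$ is an affine function of $U_k$, with no $\xi$ derivatives acting on $U_k$.

Assume that the lower levels have been solved, $C=O(\eta^k)$. We must show that $C_{[k]}$ lies in the image of $\sigma$, since otherwise it would impose a new condition on the lower fields. We use the adapted frame with $\lambda_{[0]}={\rm diag}(a,b)$. The passage to this frame does not depend on $\eta$, and in it $s$ commutes with $\alpha$ and $\beta$. The diagonal entries of $C_{[k]}$ are always in the image, owing to the term $\delta h^m\Pi_{m[0]}$. It remains to consider $\gamma\equiv C^\perp_{[k]}$.

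From \p{bianchi} we get $G=O(\eta^{k-1})$ and $G_{[k-1]}=sC_{[k]}$. Then \p{lead} gives
$$
s\gamma=\beta(\rho),
$$
with $\rho$ linear in $c$ and of order $k-1$ in $\eta$. Applying $s$, we find $\beta(s\rho)=0$. By \p{exact}, $s\rho=\alpha(w)$ with $w$ linear in $c$. Applying $s$ once more gives $\alpha(sw)=0$, hence $sw=0$, hence $w=sw'$. Therefore $\rho-\alpha(w')$ is $s$-closed and can be written as $s\vartheta^\perp$, where the pair $\vartheta^\perp$ is independent of $c$ and of order $k$ in $\eta$. Finally,
$$
s\bigl(\gamma-\beta(\vartheta^\perp)\bigr)=\beta\alpha(w')=0,\qquad\hbox{so}\qquad \gamma=sx^\perp+\beta(\vartheta^\perp).
$$
This is the off-diagonal entry of \p{symbol}, with $\vartheta^\perp=(\vartheta_{12},\vartheta_{21})$. There is thus no obstruction.

The rank of $\sigma$ is constant, since a change of frames brings it to a fixed map. We select a maximal set of components of $C_{[k]}$ which are independent on the image of $\sigma$. They replace, algebraically, an equal number of components of $U_k$. By what has just been shown, the other components of $C_{[k]}$ vanish together with the selected ones and those of the lower levels. This completes the induction.

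We can also identify the variables which remain free. For $k\geq2$ they parametrize the kernel of $\sigma$. If $sx^\perp+\beta(\vartheta^\perp)=0$, then as above $s\vartheta^\perp=\alpha(w)$ with $sw=0$. This time $w$ is independent of $c$ and of order $k-1\geq1$ in $\eta$, so $w=0$, and then $\vartheta^\perp=x^\perp=0$. The kernel thus consists of arbitrary diagonal $x$ and $\vartheta$, with $\delta h$ determined by them. These are exactly the shifts produced by the superdiffeomorphisms $v^m\partial_m+v^\mu\nabla_\mu$ with $v^m$ of order $k+1$ and $v^\mu$ of order $k$. Likewise, $v^m_{[1]}$ shifts $h_{[0]}$, $v^m_{[2]}$ shifts $\iota h_{[1]}$, and $v^\mu_{[1]}$ acts on $\lambda_{[0]}$ by $GL(2N,\mathbb R)$.

We conclude that the embedding condition is off shell. {\it Any time-like $Z_{[0]}(\xi)$, together with any $A_{[0]}(\xi)\in S^N$, extends locally to a regular solution of $C=0$. The extension is unique up to superdiffeomorphisms which leave the surface $\eta=0$ pointwise fixed.}

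\subsection{Component action}

By absorbing constraints, we reduce the first term of \p{action} to $p_iy^i$ and set $y=0$ in the other two terms. In what follows we may therefore use $C=0$ and \p{twist}.

We begin by finding the closed Lagrangian form, in the manner of \cite{DGHS,GSo,HRS}. Define
$$
K=\langle\phi,A\rangle\sqrt{-g}\;e^0e^1 .
$$
We claim that $dK=H$ on the world-sheet superspace. In the adapted frame with $u=1$, the diagonal part of $\lambda\phi\lambda^\dagger$ is $\langle\phi,A\rangle\,{\rm diag}(|a|^2,-|b|^2)$. Using \p{back}, \p{twist} and \p{J}, we obtain
\begin{align*}
H&=\tfrac12\langle\phi,A\rangle\,e^m\left(\Pi_m^-|a|^2-\Pi^+_m|b|^2\right)+O(e^2)\\
&=\langle\phi,A\rangle\sqrt{-g}\,(\tau^0e^1-\tau^1e^0)+O(e^2).
\end{align*}
By \p{tau} this agrees with $dK$ up to $O(e^2)$. Hence $H-dK=e^0e^1Y$ with $Y$ linear in $c$. This form is closed, and the terms linear in $e^m$ of its derivative give $\tau^0Y=0$. The polynomial $\tau^0$ has a non-zero numerical part, so $Y=0$.

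It follows that $\hat F=F-K$ is closed. It has the same components $F^{(2)}$ and $F^{(1)}_m$ as $F$, and its restriction to $\eta=c=0$ is ${\cal L}\,d\xi^0d\xi^1$.

Now write $Q=Q^{(1)}+e^mQ_m$, with $Q^{(1)}$ linear in $c$. Then
$$
F^{(2)}=\nabla Q^{(1)}+\tau^mQ_m+\dots,\qquad F^{(1)}_m=-\nabla Q_m+\partial_mQ^{(1)}-\partial_mh^nQ_n+\dots,
$$
where the dots come from $B$. Consider the following subset of the constraints:
$$
y'=(\iota F^{(2)},\ \iota F^{(1)}_m).
$$
At order $k\geq1$ in $\eta$ these equal $\iota sQ^{(1)}_{[k]}$ and $-k\,Q_{m[k]}$, plus terms containing $Q$ only at lower orders. By \p{hom}, they can be taken as variables in place of all $Q_{m[k]}$ with $k\geq1$ and of the $\iota$-exact part of $Q^{(1)}$. What remains of $Q$ is $q=d\xi^mQ_{m[0]}$ and the $s$-exact part of $Q^{(1)}$. The latter is shifted algebraically by $\delta Q=d\Lambda$ with $\Lambda_{[0]}=0$.

To treat the other constraints, we use the vector field $r=\eta^\mu\nabla_\mu$. The contraction of $\hat F$ with $r$ is $\iota F^{(2)}-e^m\iota F^{(1)}_m$, which consists of the $y'$. Since $\hat F$ is closed, its Lie derivative along $r$ is the differential of this contraction. On the other hand, the Lie derivative along $r$ equals the total degree in $(\eta,c)$ plus terms which raise this degree. By recursion in the degree, every component of $\hat F$ is a linear combination of $y'$, $\cal L$ and their $\xi$ derivatives.

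Finally, $\cal L$ itself occurs among the constraints. The coefficient of $e^1$ in $d\hat F=0$ is
$$
\nabla F^{(1)}_1=\tau^0\hat F^{(0)}+\partial_1F^{(2)}-\partial_1h^nF^{(1)}_n .
$$
The values of $F^{(2)}$ and $F^{(1)}_m$ at $\eta=0$ are contained in $y'$. At $\eta=0$ this equation therefore becomes
$$
sF^{(1)}_{1[1]}=\tau^0_{[0]}\,{\cal L}+O(y').
$$
The components on the left are independent of those in $y'$, which contains only $\iota F^{(1)}_{1[1]}$, so they have their own multipliers. We pick one for which the coefficient $\tau^0_{\mu\nu}$ is invertible, and call $t$ the product of its multiplier with this coefficient. All the remaining constraints are absorbed by shifts of $t$ and of the multipliers of $y'$, after which their own multipliers drop out.

Including $y'$ among the $y^i$, we arrive at \p{normal}. Every change of variables was triangular, with an algebraic and invertible diagonal part, and so has a local inverse. This completes the proof. With several two-forms the argument applies to each separately, and $t{\cal L}$ is replaced by $t_I{\cal L}^I$.

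\subsection{World-sheet supersymmetry versus kappa symmetry}

The dynamics of \p{normal} is easily read off. The pairs $(p_i,y^i)$ vanish by their own equations. Varying $q$ gives $t=T={\rm const}$. Varying $t$ determines $dq$, so $q$ has no local degrees of freedom. For $T\phi\neq0$ the equation of $A$ is algebraic and gives
$$
A=\varepsilon\,\phi/|\phi|,\qquad \varepsilon=\pm1 .
$$
The equations for $Z_{[0]}$ are then those of
\be\label{GSaction}
S=-\varepsilon T\int\left(|\phi|\sqrt{-g}\;d\xi^0d\xi^1-\varepsilon B\right).
\ee
Up to the constant factor, this is the type II GS action, and the two values of $\varepsilon$ correspond to the two orientations of the string.

With several two-forms one gets \p{GSaction} with $T\phi$ and $TB$ replaced by $T_I\phi^I$ and $T_IB^I$. A single superfield action then describes strings of all charges, as in the component action of \cite{CT}. In flat superspace the R-symmetry is broken only by the integration constants $T_I$.

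Consider now the superdiffeomorphism $\epsilon^\mu(\xi)\nabla_\mu$. On the surface $C=0$ it changes $Z_{[0]}$ by
$$
x=0,\qquad \vartheta=\epsilon^\mu\lambda_\mu,\qquad\hbox{so that}\qquad \Gamma\vartheta=\vartheta A .
$$
By \p{A}, every solution $\vartheta$ of the last equation comes from exactly one $\epsilon^\mu$. After $A$ is eliminated, these are the kappa transformations of \p{GSaction}. All $2N$ of them, eight for $D=6$, are thus irreducible local supersymmetries of the world sheet. In \p{action} they belong to the algebra of vector fields and close off shell.

\section{Conclusions}

We have answered the question about $(N,N)$ supersymmetry raised in \cite{DIS} for the $D=4$ superstring and for the chiral $D=6$ superstring, in arbitrary backgrounds obeying \p{back}. The result is classical and local. It does not concern null world sheets, the sector $T\phi=0$, or global questions such as moduli.

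The remaining type II strings are not covered. For $D=6$, $n=(1,1)$ the linearized embedding condition is a reduction of that of the $D=7$ membrane, which describes an on-shell hypermultiplet \cite{HS}. For $D=10$ the embedding condition is on shell too \cite{BPSTV}, and our proof shows where the difference arises. With octonions, $\beta\alpha(w)=(aw)\bar b-a(w\bar b)$ is an associator and vanishes identically only for real $w$, so \p{exact} fails. In these cases the embedding condition would have to be relaxed. For $n=(1,1)$, harmonic superspace is the natural candidate, as suggested in \cite{HS} for the related branes.

The off-shell $(2,2)$ and $(4,4)$ geometries obtained here should also allow one to add world-sheet matter multiplets describing a Calabi-Yau or K3 factor. We have not investigated this.

\end{document}
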